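# A two-moment proof of phase synchronization for the mean-field Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetto, Caglioti and Montemagno proved that every non-stationary solution of the mean-field Kuramoto equation for identical oscillators converges to a measure on two antipodal points, and to a single Dirac mass if the initial measure has no atoms. We give a one-page proof. It rests on the inequality $|\dot W|\le 4\dot R$, where $W$ is the second Fourier moment and $R$ is the order parameter. The proof never differentiates the phase of the order parameter, and it uses neither Barbalat's lemma nor the convergence of individual trajectories. The method also gives the Frouvelle–Liu theorem on spheres.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. The mean-field Kuramoto equation for identical oscillators is

$$
\partial_t\rho_t+\partial_\theta(v_t\rho_t)=0,\qquad
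v_t(\theta)=-\int_{\mathbb T}\sin(\theta-\eta)\,d\rho_t(\eta). \tag{1}
$$

The initial datum $\rho_0$ is any Borel probability measure. As in [1], a solution is a family of measures $\rho_t=(\Theta_t)_\#\rho_0$ transported by the flow

$$
\dot\Theta_t(x)=v_t(\Theta_t(x)),\qquad \Theta_0(x)=x.
$$

Write $\langle h\rangle=\int h\,d\rho_t$ and set

$$
Z=\langle e^{i\theta}\rangle=Re^{i\varphi},\qquad R=|Z|,\qquad W=\langle e^{2i\theta}\rangle .
$$

**Theorem 1** (Benedetto–Caglioti–Montemagno [1, §3]). *Let $\rho_t$ be a non-stationary solution of (1). As $t\to\infty$, it converges weak-$\ast$ to a stationary solution*

$$
\rho^*=c_1\delta_{\varphi^*}+c_2\delta_{\varphi^*+\pi},\qquad c_1>c_2\ge0,\quad c_1+c_2=1.
$$

*If $c_2>0$, then $\rho_0$ has an atom of mass $c_2$. In particular, $\rho^*=\delta_{\varphi^*}$ if $\rho_0$ is non-atomic.*

### Previous work

The simplest proofs I know for arbitrary measures are the original one [1] and that of Frouvelle and Liu [2, §2.1], who treat spheres of every dimension. Both start from the monotonicity of $R$ and then take four steps.

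1. Barbalat's lemma gives $\dot R\to0$, and from this $\dot\varphi\to0$.
2. A second-derivative computation gives an equation of the form $\ddot\varphi=\dot\varphi+g$ with $g\in L^1$, from which the convergence of $\varphi$ is deduced. In [2] this uses a separate lemma on bounded solutions of $y'=y+g$.
3. Every trajectory is shown to converge to $\varphi^*$ or $\varphi^*+\pi$. In [1] this uses a sequence of partitions of the circle and nested invariant sets. In [2] it uses a comparison principle.
4. Repulsion near $\varphi^*+\pi$ shows that only one trajectory converges there.

For data with a sufficiently regular density there are quantitative results of Ha, Kim, Morales and Park [3], Morales and Poyato [4], and Chen, Lin, Polyanskiy and Rigollet [5]. The recent rates of Chen, Lin and Parmaksiz [6] for $L^p$ densities take the theorem of [2] as an input. For finitely many oscillators, convergence has also been proved through the gradient structure [7] and through hyperbolic geometry [8]. These results do not cover arbitrary initial measures.

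### What is new

Theorem 1 and its extension to spheres are known. The contribution here is the proof, and in particular the inequality

$$
|\dot W|\le 4\dot R ,
$$

which I have not seen in the literature. Since $R$ is monotone and bounded, it shows at once that $W$ converges, and the limit of $W$ locates the two antipodal points. This replaces steps 1–3 above.

Two ideas are retained from earlier work. The monotonicity of $R$ is classical and reflects the gradient structure found in [9]. The repulsion near the antipode comes from [1, 2], and we need it on only one fixed arc. Both are proved below, and no result from the cited papers is used.

## 2. Proof of Theorem 1

Differentiating $\langle h\rangle=\int h(\Theta_t)\,d\rho_0$ gives $\frac{d}{dt}\langle h\rangle=\langle h'v\rangle$ for $h\in C^1(\mathbb T)$. By (1), $v=\operatorname{Im}(Ze^{-i\theta})$, and hence $\langle v\rangle=\operatorname{Im}(Z\bar Z)=0$.

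**Step 1: $W$ converges to a point of the unit circle.** We have

$$
\frac{d}{dt}\frac{R^2}{2}=\operatorname{Re}(\bar Z\dot Z)
=\big\langle \operatorname{Re}(i\bar Ze^{i\theta})\,v\big\rangle=\langle v^2\rangle\in[0,R^2].
$$

If $R(0)=0$, Grönwall's inequality gives $R\equiv0$, so $v\equiv0$ and the solution is stationary. Thus $R(0)>0$, and $R$ is nondecreasing with a limit $R^*\in(0,1]$. Since $v=-R\sin(\theta-\varphi)$, the identity above reads

$$
\dot R=R\,\langle\sin^2(\theta-\varphi)\rangle .
$$

Now $\dot W=2i\langle e^{2i\theta}v\rangle$. Because $\langle v\rangle=0$, we may subtract $e^{2i\varphi}$ from $e^{2i\theta}$ in this average. As $|e^{2i\theta}-e^{2i\varphi}|=2|\sin(\theta-\varphi)|$, we obtain

$$
|\dot W|=2\,\big|\big\langle (e^{2i\theta}-e^{2i\varphi})\,v\big\rangle\big|
\le 4R\,\langle\sin^2(\theta-\varphi)\rangle=4\dot R. \tag{2}
$$

We also have

$$
0\le 1-|W|\le 1-\operatorname{Re}(We^{-2i\varphi})=2\langle\sin^2(\theta-\varphi)\rangle=2\dot R/R. \tag{3}
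$$

The right-hand sides of (2) and (3) are integrable on $[0,\infty)$. So $W$ converges by (2), and its limit has modulus $1$ by (3).

**Step 2: $\rho_t$ converges.** Equation (1) is invariant under rotations, so we may assume $W\to1$. Then

$$
\langle\sin^2\theta\rangle=\tfrac12(1-\operatorname{Re}W)\to0 .
$$

Hence $\operatorname{Im}Z=\langle\sin\theta\rangle\to0$ and $|\operatorname{Re}Z|\to R^*>0$. By continuity, $\operatorname{Re}Z$ eventually has constant sign. After a further rotation by $\pi$ if necessary, $Z\to R^*$.

Every weak-$\ast$ limit point of $\rho_t$ is therefore a probability measure on $\{0,\pi\}$ for which $\cos\theta$ has mean $R^*$. There is only one such measure, so by compactness

$$
\rho_t\rightharpoonup\rho^*=c_1\delta_0+c_2\delta_\pi,\qquad c_1=\frac{1+R^*}{2}>c_2=\frac{1-R^*}{2}.
$$

This measure is stationary, because its velocity field $-R^*\sin\theta$ vanishes on its support.

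**Step 3: the mass $c_2$ comes from at most one point.** Let $I=[2\pi/3,4\pi/3]$. Since $Z\to R^*$, we have $v_t\to-R^*\sin\theta$ in $C^1(\mathbb T)$. So there is a time $T$ such that, for $t\ge T$,

$$
v_t(2\pi/3)<0<v_t(4\pi/3),\qquad \partial_\theta v_t\ge R^*/4\ \text{ on } I.
$$

By the first condition, no trajectory enters $I$ after time $T$. The sets $\Theta_t^{-1}(I)$, $t\ge T$, therefore decrease to a set $A$. Since $\rho^*$ gives no mass to the endpoints of $I$,

$$
c_2=\lim_{t\to\infty}\rho_t(I)=\lim_{t\to\infty}\rho_0\big(\Theta_t^{-1}(I)\big)=\rho_0(A).
$$

Suppose $A$ contained two points. Their trajectories would never meet and would lie in $I$ for all $t\ge T$. By the second condition, their distance $\ell>0$ would satisfy $\dot\ell\ge R^*\ell/4$. This is impossible, since $\ell\le2\pi/3$. So $A$ has at most one point, and the theorem follows. ∎

## 3. Remarks on the key inequality

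**Why it shortens the proof.** One has $\dot\varphi=-\frac12\operatorname{Im}(We^{-2i\varphi})$. Computing $\ddot\varphi$, as in [1, 2], thus amounts to differentiating the second moment in a rotating frame. Those computations also use the cancellation $\langle v\rangle=0$, but the rotation of the frame produces a term $\dot\varphi$ that needs a further argument. In the fixed frame this term is absent. Doubling the angle also identifies antipodal points, so (2) treats one cluster and two clusters alike.

**It locates the limit.** Integrating (2) gives, for every non-stationary solution and every $t\ge0$,

$$
|W(t)-e^{2i\varphi^*}|\le4\,(R^*-R(t)).
$$

**The constant is optimal.** Take $\rho_0=\frac12(\delta_\varepsilon+\delta_{-\varepsilon})$ with $0<\varepsilon<\pi/2$. By symmetry $W=2R^2-1$ at all times, so $\dot W=4R\dot R$. Here $\dot R(0)>0$, and $R(0)=\cos\varepsilon$ can be arbitrarily close to $1$.

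## 4. Spheres and individual trajectories

This section is not needed for Theorem 1. It shows that the method also gives the theorem of [2], including the behaviour of every trajectory.

On the unit sphere $\mathbb S\subset\mathbb R^d$, $d\ge2$, let $\rho_t=(X_t)_\#\rho_0$, where $\rho_0$ is a probability measure and $X_t$ is the flow of

$$
v_t(x)=J-(J\cdot x)\,x,\qquad J=\langle x\rangle .
$$

For $d=2$ this is (1).

**Theorem 2** (Frouvelle–Liu [2, Theorem 1]). *Suppose $J(0)\ne0$. Then $R=|J|$ is nondecreasing, and there are $e,\alpha\in\mathbb S$ such that $J/R\to e$, $X_t(\alpha)\to-e$, and $X_t(x)\to e$ for every $x\neq\alpha$. Moreover, $m=\rho_0(\{\alpha\})<1/2$ and*

$$
\rho_t\rightharpoonup(1-m)\delta_e+m\delta_{-e}.
$$

*Proof.* **The second moment.** Since $\frac{d}{dt}\frac{R^2}{2}=\langle R^2-(J\cdot x)^2\rangle\ge0$, the function $R$ is nondecreasing with a limit $R^*\in(0,1]$. Write $J=R\Omega$ and $x=c\,\Omega+p$ with $p\perp\Omega$. Then

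$$
c^2+|p|^2=1,\qquad \langle p\rangle=0,\qquad v=R(|p|^2\Omega-cp),\qquad \dot R=R\langle|p|^2\rangle .
$$

Let $Q=\langle xx^{\mathsf T}\rangle$, so that $\dot Q=\langle vx^{\mathsf T}\rangle+\langle vx^{\mathsf T}\rangle^{\mathsf T}$. Using $\langle c^2p\rangle=-\langle|p|^2p\rangle$, we find

$$
\langle vx^{\mathsf T}\rangle
=R\,\big\langle\, |p|^2\,\Omega x^{\mathsf T}-c\,pp^{\mathsf T}+|p|^2\,p\,\Omega^{\mathsf T}\big\rangle .
$$

Each of the three matrices in this average has operator norm at most $|p|^2$. This gives the first of the two bounds

$$
\|\dot Q\|\le6\dot R,\qquad 0\le1-\lambda_{\max}(Q)\le1-\Omega\cdot Q\Omega=\dot R/R,
$$

and the second follows from $\Omega\cdot Q\Omega=\langle c^2\rangle$. As in Step 1, $Q$ converges to a symmetric matrix whose largest eigenvalue is $1$.

**The limit measure.** Let $e$ be a corresponding unit eigenvector. Then $\langle1-(e\cdot x)^2\rangle\to0$, so the component of $J$ orthogonal to $e$ tends to zero. As in Step 2, after replacing $e$ by $-e$ if necessary,

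$$
J\to R^*e,\qquad \rho_t\rightharpoonup(1-m)\delta_e+m\delta_{-e},\qquad m:=\frac{1-R^*}{2}<\frac12 .
$$

**The trajectories.** For trajectories $X,Y$ and $u=e\cdot X$, direct differentiation gives

$$
\dot u=R^*(1-u^2)+o(1),\qquad
\frac{d}{dt}|X-Y|^2=-J\cdot(X+Y)\,|X-Y|^2, \tag{4}
$$

where $o(1)$ tends to zero as $t\to\infty$, uniformly over trajectories.

Fix $a\in(0,1)$ and let $C_a=\{x\in\mathbb S:e\cdot x\le-a\}$. By the first equation in (4), no trajectory enters $C_a$ at large times. The nonempty compact sets $X_t^{-1}(C_a)$ therefore eventually decrease to a nonempty set $A_a$. As in Step 3, $\rho_0(A_a)=m$.

For large $t$ and $X,Y\in C_a$ we have $-J\cdot(X+Y)\ge aR^*$. Since distances on $\mathbb S$ are bounded, the second equation in (4) shows that $A_a$ is a single point. The caps $C_a$ are nested, so this point $\alpha$ does not depend on $a$. Thus $m=\rho_0(\{\alpha\})$, and letting $a\uparrow1$ gives $X_t(\alpha)\to-e$.

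Every other trajectory satisfies $u>-1/2$ for all large $t$. Then (4) gives

$$
\frac{d}{dt}(1-u)\le-\frac{R^*}{2}(1-u)+o(1),
$$

so $u\to1$. ∎

For $d=2$, Theorem 2 contains the convergence of characteristics proved in [1, §3]. Applied to $\rho_0=\frac1N\sum_j\delta_{\theta_j(0)}$, it also gives the finite-$N$ theorem of [1, §2]. In a non-stationary solution, every oscillator converges to $\varphi^*$ or $\varphi^*+\pi$. If the initial phases are distinct, at most one converges to $\varphi^*+\pi$.
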